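# A Short Proof of the Shirani–Pradhan Inner Bound for Distributed Source Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work concerns the lossy compression of two correlated sources by separate encoders. Shirani and Pradhan obtained an inner bound for this problem, the finite length matrix coding region, by applying a quantizer of fixed blocklength to components of the sources which are nearly equal. A short proof of their theorem, with its original constants, is given here in two steps. First, the test channels are simulated exactly by random functions of a fixed blocklength, whose outputs are sent with a Slepian–Wolf code. This gives a single-letter region directly. Second, an elementary comparison shows that this region contains that of Shirani and Pradhan. The Slepian–Wolf theorem is the only coding theorem used. For components which differ with probability at most $\epsilon$, the argument also reduces the loss terms from order at least $\epsilon^{1/3}$ to $O(\sqrt{\epsilon\log(1/\epsilon)})$.

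## I. Introduction

In distributed source coding (DSC), two encoders which cannot communicate describe correlated sources $X_1$ and $X_2$ to one decoder, which must reproduce them within given distortions. The problem is to determine which rates and distortions can be attained together.

The lossless case was solved by Slepian and Wolf [2]. For the lossy case, Berger [3] and Tung [4] combined quantization with binning. The auxiliary variables of their inner bound obey the Markov chain $U_1-X_1-X_2-U_2$. Wagner, Kelly and Altuğ [5] relaxed this chain for sources with a common component (CC), which both encoders can quantize to the same sequence. They also observed that the resulting gain must survive a small perturbation of the source, even one which destroys the common component.

Shirani and Pradhan [1] turned this observation into a computable bound. Agreement between nearly equal sequences is lost when long blocks are processed [6], [7], so they quantize the nearly equal components in blocks of a fixed length $n$. Their main theorem states that the resulting *finite length matrix coding* (FLMC) region is achievable.

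Their proof, the only one known to us, starts from a quantizer built with finite blocklength typicality estimates. An extra transmitted sequence corrects its output distribution. Random interleaving then produces memoryless sequences, to which the Berger–Tung theorem with side-information is applied. This yields a multi-letter region, which is reduced to single-letter form through a variational distance bound and the continuity of mutual information.

In this paper, we carry out *all* of the quantization at blocklength $n$, using random functions which simulate the test channels exactly. If the second encoder knew the first encoder's quantized component, the outputs would have precisely the desired product distribution. The actual outputs differ from these ideal ones only when the two component blocks differ, and Fano's inequality bounds the cost of that event. Lossless coding of the outputs finishes the scheme. None of the tools in the previous paragraph is needed.

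Section II fixes the setting and credits the ideas that we borrow. Section III states the FLMC theorem. Section IV establishes a larger region, and Section V deduces the theorem from it. An example is given in Section VI, and conclusions in Section VII.

## II. Preliminaries

### A. Notation

Alphabets are finite and are written in calligraphic letters. We write $\log$ for the logarithm to base 2, $\ln$ for the natural logarithm, $h_b$ for the binary entropy, and $[1,M]$ for $\{1,\dots,M\}$. The entries of a sequence $X^n$ are $X(1),\dots,X(n)$.

### B. Problem Formulation

A distributed source consists of a memoryless pair with distribution $P_{X_1,X_2}$ and distortion functions $d_i:\mathcal X_i\times\mathcal X_i\to[0,\infty)$, $i\in\{1,2\}$. The largest value of $d_i$ is denoted by $d_{i,\max}$.

**Definition 1 (Achievable RD Region).** A rate-distortion (RD) tuple $(R_1,R_2,\Delta_1,\Delta_2)$ is achievable if the following holds for every $\gamma>0$ and all large $k$. There are encoders mapping $X_i^k$ to one of at most $2^{k(R_i+\gamma)}$ indices, and a decoder mapping the two indices to $(\widehat X_1^k,\widehat X_2^k)$, such that
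$$\frac1k\sum_{j=1}^k\mathbb E\,d_i\big(X_i(j),\widehat X_i(j)\big)\le\Delta_i+\gamma,\qquad i\in\{1,2\}.$$
The set of achievable tuples is denoted by $\mathcal{RD}^*$.

This set is closed by definition and convex by time-sharing.

**Definition 2 ($\epsilon$-Correlated Components [1]).** Variables $S_1=f_1(X_1)$ and $S_2=f_2(X_2)$ with a common alphabet $\mathcal S$ are $\epsilon$-correlated components if $P(S_1\ne S_2)\le\epsilon$, where $\epsilon\in[0,1]$.

For such components,
$$P(S_1^n\ne S_2^n)\le\delta_n\triangleq1-(1-\epsilon)^n.\tag{1}$$

### C. Prior Works

Apart from elementary properties of entropy, including Fano's inequality, we use one result without proof.

**Theorem 1 (Slepian–Wolf [2]).** *Let $(V_1,V_2)$ be a pair of finite-valued random variables, and let*
$$r_1\ge H(V_1|V_2),\qquad r_2\ge H(V_2|V_1),\qquad r_1+r_2\ge H(V_1,V_2).$$
*For every $\gamma>0$ and all large $m$, the two components of $m$ independent copies of the pair can be encoded separately, into at most $2^{m(r_1+\gamma)}$ and $2^{m(r_2+\gamma)}$ indices, so that both are recovered from the two indices with probability at least $1-\gamma$.*

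Several ideas below come from earlier work. The use of one fixed-length quantizer at both encoders is due to Shirani and Pradhan [1]. So is the treatment of its outputs by (1), a Fano-type bound and Slepian–Wolf coding of blocks. They use this treatment for their first coding layer, and we extend it to the entire code.

Lemma 1 below is a side-information variant of the strong functional representation lemma of Li and El Gamal [9], which builds on Harsha et al. [8]. We use the exponential construction of [9] and prove the estimate that we need in the Appendix. Sharper forms without side-information appear in [12], [13]. Successive applications of such a lemma, and the removal of its randomness by convexity, also appear in [9]. Li and Anantharam [10] apply the construction with side-information and to the Berger–Tung bound. Comparison with an idealized distribution is used for that bound in [11].

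## III. The FLMC Rate-distortion Region

**Definition 3 (Test System).** A test system consists of $\epsilon$-correlated components $(S_1,S_2)$, finite-valued variables $W,U_1,U_2$ with joint distribution
$$P_{X_1,X_2}\,P_{W|S_1}\,P_{U_1|X_1,W}\,P_{U_2|X_2,W},\tag{2}$$
and reconstructions $\widehat X_i=g_i(W,U_1,U_2)$. The three channels are defined arbitrarily at inputs of probability zero. We put
$$L\triangleq\log|\mathcal X_1\times\mathcal X_2\times\mathcal U_1\times\mathcal U_2\times\mathcal W|.$$

The factorization (2) expresses the two Markov chains $W-S_1-(X_1,X_2)$ and $U_1-(X_1,W)-(X_2,W)-U_2$ required in [1]. The following is the theorem to be proved.

**Theorem 2 (FLMC Achievable RD [1, Theorem 3]).** *Consider a test system with $|\mathcal W|\le|\mathcal S|+1$ and $|\mathcal U_i|\le|\mathcal X_i||\mathcal W|+1$. Let $K=\max(|\mathcal S|,|\mathcal W|)$, $\mu=\min_{s,w}P_{S_1,W}(s,w)$, and*
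$$\sigma=K\sqrt{\ln\frac{8K}{\mu}},\qquad \sigma'=\frac{|\mathcal S||\mathcal W|\,\mu}{2(|\mathcal S|+|\mathcal W|)}.$$
*Let $n\in\mathbb N$ and $\tau$ satisfy*
$$\Big(\frac{\sigma}{\sigma'}\Big)^2\le n\le\frac{\log(2\epsilon)}{\log(1-\epsilon)},\qquad \frac{\sigma}{\sqrt n}<\tau<\sigma'.\tag{3}$$
*Let $\alpha_{FLMC}$ be the set of tuples in $[0,\infty)^4$ for which*
$$\begin{aligned}
R_1&\ge I(X_1;U_1|U_2,W)+E+\Gamma+\Lambda,\\
R_2&\ge I(X_2;U_2|U_1,W)+E+\Gamma,\\
R_1+R_2&\ge I(X_1,X_2;U_1,U_2,W)+E+\Gamma+\Lambda+\theta,\\
\Delta_i&\ge\mathbb E\,d_i(X_i,\widehat X_i)+2x\,d_{i,\max},\qquad i\in\{1,2\},
\end{aligned}\tag{4}$$
*where*
$$\phi=\tau\Big(\frac1{|\mathcal S|}+\frac1{|\mathcal W|}\Big),\qquad \phi'=4|\mathcal S|e^{-2n\tau^2/|\mathcal S|^2},\qquad p=\frac{\mu}{\mu+\phi+\phi'},\qquad x=1-p+p\delta_n+\epsilon,$$
$$E=\frac{h_b(\delta_n)}n+\delta_n\log|\mathcal W|,\qquad \Gamma=8h_b(x)+8xL,\qquad \Lambda=h_b(p)+(1-p)\log|\mathcal W|,$$
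$$\begin{aligned}
\theta={}&\frac1n\log\Big(\frac{2n\tau^2}{|\mathcal S|^2}-\ln(2|\mathcal S|)\Big)+\frac{|\mathcal S|+1}{n}\\
&+\tau\Big(\frac1{|\mathcal W|}\sum_{s,w}\log\frac1{P_{W|S_1}(w|s)}+\frac1{|\mathcal S|}\sum_sH(W|S_1=s)+\frac{|\mathcal S|+|\mathcal W|}{|\mathcal S|}\sum_s\log\frac1{P_{S_1}(s)}\Big).
\end{aligned}$$
*Let $\mathcal{RD}_{FLMC}$ be the closed convex hull of the union of the sets $\alpha_{FLMC}$ over all such test systems and parameters. Then $\mathcal{RD}_{FLMC}\subseteq\mathcal{RD}^*$.*

**Remark 1.** For $\epsilon=0$, the upper limit on $n$ is read as $\infty$. If $\mu=0$ or $\epsilon=1$, no parameters satisfy (3).

## IV. The Simulate-and-Bin Achievable Region

The next region has no parameter $\tau$, no cardinality bounds and no restriction on $n$.

**Theorem 3.** *Consider any test system and any $n\ge1$, and let*
$$\rho_n\triangleq\delta_nL+\frac{4+3\log(1+nL)}{n}.$$
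*Every tuple satisfying the following bounds is achievable:*
$$\begin{aligned}
R_1&\ge I(X_1;U_1|U_2,W)+\rho_n,\\
R_2&\ge I(X_2;U_2|U_1,W)+\rho_n,\\
R_1+R_2&\ge I(X_1,X_2;U_1,U_2,W)+\rho_n,\\
\Delta_i&\ge\mathbb E\,d_i(X_i,\widehat X_i)+\delta_n\,d_{i,\max},\qquad i\in\{1,2\}.
\end{aligned}\tag{5}$$

The quantizers are supplied by the following lemma. Its function $F$ depends only on the channel, so the same $F$ serves for every choice of the side-information $C$.

**Lemma 1.** *For every channel $P_{B|A}$ from a finite set $\mathcal A$ to $[1,M]$, there is a random function $F:\mathcal A\to[1,M]$ with these properties:*

1. *$P(F(a)=b)=P_{B|A}(b|a)$ for all $a$ and $b$.*
2. *If $(A,C)$ is a finite-valued pair independent of $F$, and $B=F(A)$, then*
$$H(B|C,F)\le I(A;B|C)+1+\log(1+\ln M).$$

The lemma is proved in the Appendix.

*Proof of Theorem 3.* There are three steps.

**Step 1. The ideal descriptions.** Apply Lemma 1 to the $n$-fold products of the three channels in (2). This gives random functions
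$$F_0:\mathcal S^n\to\mathcal W^n,\qquad F_i:\mathcal X_i^n\times\mathcal W^n\to\mathcal U_i^n,\quad i\in\{1,2\}.$$
Draw them independently of each other and of the sources. Let $\mathbf F=(F_0,F_1,F_2)$, and define
$$W^n=F_0(S_1^n),\qquad U_i^n=F_i(X_i^n,W^n),\qquad V_i=(W^n,U_i^n).$$
By independence and property 1, the tuple $(X_1^n,X_2^n,W^n,U_1^n,U_2^n)$ consists of $n$ independent copies of (2). Mutual informations among these sequences are therefore $n$ times their single-letter values.

Each of the three output alphabets has $\ln M\le nL$. With $c=1+\log(1+nL)$, we obtain
$$\begin{aligned}
H(W^n|\mathbf F)&\le nI(S_1;W)+c,\\
H(U_1^n|W^n,\mathbf F)&\le nI(X_1;U_1|W)+c,\\
H(U_2^n|W^n,U_1^n,\mathbf F)&\le nI(X_2;U_2|W,U_1)+c,\\
H(U_1^n|W^n,U_2^n,\mathbf F)&\le nI(X_1;U_1|W,U_2)+c.
\end{aligned}$$
Each line is property 2 for the function which produces the variable on the left, with $A$ its input and $C$ the conditioning sequences. In each case, $(A,C)$ is determined by the sources and the other two functions, so the independence hypothesis holds. Conditioning on those other functions can only lower the entropy.

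By the chain rule, the mutual informations in the first three lines add up to at most $I(X_1,X_2;U_1,U_2,W)$. Hence
$$\begin{aligned}
H(V_1|V_2,\mathbf F)&\le nI(X_1;U_1|U_2,W)+c,\\
H(V_2|V_1,\mathbf F)&\le nI(X_2;U_2|U_1,W)+c,\\
H(V_1,V_2|\mathbf F)&\le nI(X_1,X_2;U_1,U_2,W)+3c.
\end{aligned}\tag{6}$$

**Step 2. The actual descriptions.** Given $\mathbf F$, Encoder 1 can compute $V_1$. Encoder 2 does not know $S_1^n$, so it uses $S_2^n$ instead and computes
$$\widetilde W^n=F_0(S_2^n),\qquad \widetilde U_2^n=F_2(X_2^n,\widetilde W^n),\qquad \widetilde V_2=(\widetilde W^n,\widetilde U_2^n).$$
If $S_1^n=S_2^n$, then $\widetilde V_2=V_2$. By (1) and Fano's inequality, both $H(V_2|\widetilde V_2)$ and $H(\widetilde V_2|V_2)$ are at most $1+n\delta_nL$.

Fix a tuple satisfying (5). Since $3c+1+n\delta_nL=n\rho_n$, the bounds (6) give
$$\begin{aligned}
H(V_1|\widetilde V_2,\mathbf F)&\le H(V_1|V_2,\mathbf F)+H(V_2|\widetilde V_2)\le nR_1,\\
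H(\widetilde V_2|V_1,\mathbf F)&\le H(V_2|V_1,\mathbf F)+H(\widetilde V_2|V_2)\le nR_2,\\
H(V_1,\widetilde V_2|\mathbf F)&\le H(V_1,V_2|\mathbf F)+H(\widetilde V_2|V_2)\le n(R_1+R_2).
\end{aligned}\tag{7}$$

A decoder which knows $(V_1,\widetilde V_2)$ reconstructs $X_i(j)$ as $g_i(W(j),U_1(j),\widetilde U_2(j))$. This differs from $g_i(W(j),U_1(j),U_2(j))$ with probability at most $\delta_n$. The expected distortion is therefore at most
$$\mathbb E\,d_i(X_i,\widehat X_i)+\delta_nd_{i,\max}\le\Delta_i.\tag{8}$$

**Step 3. Transmitting the descriptions.** Condition on one of the finitely many values $\psi$ of $\mathbf F$. The source distribution is unchanged, and $V_1$ and $\widetilde V_2$ become deterministic functions of $X_1^n$ and $X_2^n$, respectively. Apply these functions to $m$ consecutive source blocks, and send the resulting i.i.d. pairs by Theorem 1.

The distortions are bounded, so decoding errors and a final incomplete block have a vanishing effect as $m\to\infty$. Thus each of the rate pairs
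$$\tfrac1n\big(H(V_1|\mathbf F=\psi),\,H(\widetilde V_2|V_1,\mathbf F=\psi)\big),\qquad \tfrac1n\big(H(V_1|\widetilde V_2,\mathbf F=\psi),\,H(\widetilde V_2|\mathbf F=\psi)\big)$$
is achievable, with the per-letter distortions of Step 2 conditioned on $\mathbf F=\psi$.

Now average over $\psi$. By (8) and the convexity of $\mathcal{RD}^*$, the rate pairs
$$\tfrac1n\big(H(V_1|\mathbf F),\,H(\widetilde V_2|V_1,\mathbf F)\big),\qquad \tfrac1n\big(H(V_1|\widetilde V_2,\mathbf F),\,H(\widetilde V_2|\mathbf F)\big)$$
are achievable with distortions $(\Delta_1,\Delta_2)$, and so is the segment joining them. The inequalities (7) say that $(R_1,R_2)$ is coordinatewise at least some point of this segment. ∎

## V. Proof of Theorem 2: Achievability of the FLMC Region

Since $\mathcal{RD}^*$ is closed and convex, it suffices to treat one set $\alpha_{FLMC}$. If $L=0$, the sources and reconstructions are constant and nothing needs to be sent. Otherwise $L\ge1$, and we show that (4) implies (5) for the same test system and the same $n$.

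We first check that the terms to be discarded are nonnegative. The lower limit on $\tau$ in (3) gives
$$\frac{n\tau^2}{|\mathcal S|^2}\ge\frac{n\tau^2}{K^2}>\ln\frac{8K}{\mu}\ge\ln8>2.\tag{9}$$
Hence $\phi'<4|\mathcal S|\cdot\mu/(8K)\le\mu/2$. The upper limit on $\tau$ gives $\phi<\mu/2$, so $p>1/2$. The upper limit on $n$ gives $1-\delta_n\ge2\epsilon$, and so
$$0\le x=1-p(1-\delta_n)+\epsilon\le1.$$
By (9), the argument of the first logarithm in $\theta$ exceeds $2\ln(8|\mathcal S|)-\ln(2|\mathcal S|)>1$. Thus $E$, $\Lambda$, $\theta$ and $h_b(x)$ are all nonnegative, and each rate penalty in (4) is at least $8xL$.

Next we bound $x$ from below. Since $p\le1$, we have $x\ge\delta_n$. Using $p>1/2$, $\mu\le1$ and (9), we also have
$$x\ge1-p=\frac{p(\phi+\phi')}{\mu}\ge\frac\phi2\ge\frac\tau K>\sqrt{\frac2n}.\tag{10}$$

Finally, $\ln(1+t)=\int_0^t\frac{ds}{1+s}\le\int_0^t\frac{ds}{2\sqrt s}=\sqrt t$. Together with $3\log e<5$, $L\ge1$ and $9<7\sqrt2$, this yields
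$$\rho_n\le\delta_nL+\frac{4+5\sqrt{nL}}{n}\le\delta_nL+\frac{9L}{\sqrt n}\le xL+7xL=8xL.$$
So the rate bounds in (4) imply those in (5). The same holds for the distortion bounds, because $\delta_n\le2x$. By Theorem 3, $\alpha_{FLMC}\subseteq\mathcal{RD}^*$. ∎

**Remark 2.** Since $\delta_n\le n\epsilon$, the choice $n=\lceil\sqrt{\epsilon^{-1}\log(1/\epsilon)}\,\rceil$ makes both $\rho_n$ and $\delta_n$ of order $O(\sqrt{\epsilon\log(1/\epsilon)})$ as $\epsilon\to0$, with constants depending only on $L$. In Theorem 2, by contrast, (10) and $x\ge\delta_n\ge\frac12\min(1,n\epsilon)$ force $x\ge\min(\frac12,\epsilon^{1/3})$ for every admissible $n$ and $\tau$.

**Remark 3.** For $\epsilon=0$, letting $n\to\infty$ in Theorem 3 gives the CC region of [5]. Taking $W$ constant then gives the Berger–Tung region. Neither result was used in the proof.

## VI. Binary One Help One Example

We illustrate Theorem 3 on the source studied in [1], [5]. Let $X,Y,N$ be independent Bernoulli variables with parameters $\frac12,q,\epsilon$, where $q,\epsilon<\frac12$. The sources are $X_1=X\oplus N$ and $X_2=(X,Y)$. The decoder wants only $X\oplus Y$, so $d_1=0$ and $d_2$ is the Hamming distance between the modulo-2 sums of the two pairs.

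Take $S_1=X_1$, $S_2=X$ and $U_1$ constant. Obtain $W$ from $S_1$ through a binary symmetric channel with crossover probability $\beta<\frac12$. Then $G=X\oplus Y\oplus W$ is independent of $W$ and is Bernoulli with parameter $q'=q*\epsilon*\beta$, where $a*b=a(1-b)+b(1-a)$.

For $0\le D\le q'$, obtain $U_2$ from $G$ through the optimal binary test channel with Hamming distortion $D$, and let $\widehat X_2=(W,U_2)$. Here $L=5$, and Theorem 3 shows that
$$\big(1-h_b(\beta)+\rho_n,\ \ h_b(q')-h_b(D)+\rho_n,\ \ 0,\ \ D+\delta_n\big)$$
is achievable for every $n$. For $D\le q*\beta$ and $n$ as in Remark 2, these tuples converge as $\epsilon\to0$ to $(1-h_b(\beta),\,h_b(q*\beta)-h_b(D),\,0,\,D)$. This is the point which the CC scheme attains at $\epsilon=0$.

## VII. Conclusions

We have derived the FLMC theorem from one channel simulation lemma, Fano's inequality and the Slepian–Wolf theorem. Exact simulation keeps the analysis in single-letter terms throughout. The blocklength trade-off found by Shirani and Pradhan appears in the two terms of $\rho_n$: a simulation cost of order $(\log n)/n$, and a disagreement cost of order at most $n\epsilon$.

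## Appendix: Proof of Lemma 1

Let $Z=(Z_1,\dots,Z_M)$ consist of independent exponential variables of mean 1. Following [9], define
$$F(a)=\arg\min_b\frac{Z_b}{P_{B|A}(b|a)},\qquad T(a)=\min_b\frac{Z_b}{P_{B|A}(b|a)},$$
where division by zero gives $\infty$.

1) For fixed $a$, the finite ratios are independent exponential variables whose rates $P_{B|A}(b|a)$ sum to 1. So the $b$th ratio is the smallest with probability $P_{B|A}(b|a)$. Moreover, $T(a)$ is exponential with mean 1.

2) The claim depends only on the joint distribution of $(A,C,F)$, so we may take $(A,C)$ independent of $Z$. Given $(C,Z)$, the distribution of $B$ depends on $Z$ only through $F$. Hence $H(B|C,F)=H(B|C,Z)$. Put
$$\bar Z_b=\max\Big(Z_b,\frac1M\Big),\qquad \Sigma=\sum_b\frac{P_{B|C}(b|C)}{\bar Z_b},\qquad Q(b)=\frac{P_{B|C}(b|C)}{\bar Z_b\,\Sigma}.$$
Then $Q$ is a probability distribution on $[1,M]$ determined by $(C,Z)$. Since entropy is at most cross-entropy,
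$$H(B|C,Z)\le\mathbb E\log\frac1{Q(B)}=\mathbb E\log\frac{P_{B|A}(B|A)}{P_{B|C}(B|C)}+\mathbb E\log\frac{\bar Z_B}{P_{B|A}(B|A)}+\mathbb E\log\Sigma.$$

Because $F$ is independent of $(A,C)$, the Markov chain $C-A-B$ holds. The first term is therefore $H(B|C)-H(B|A)=I(A;B|C)$.

For the second term, $\bar Z_B\le Z_B+1/M$ gives
$$\mathbb E\frac{\bar Z_B}{P_{B|A}(B|A)}\le\mathbb E\,T(A)+\frac1M\,\mathbb E\frac1{P_{B|A}(B|A)}\le1+1.$$
Here the last expectation, given $A=a$, counts the outputs $b$ with $P_{B|A}(b|a)>0$, and so it is at most $M$.

For the third term, $C$ is independent of $Z$ and the $\bar Z_b$ are identically distributed. Since $P(Z_1<u)\le u$,
$$\mathbb E\,\Sigma=\mathbb E\frac1{\bar Z_1}=\int_0^MP\Big(Z_1<\frac1t\Big)\,dt\le\int_0^M\min\Big(1,\frac1t\Big)\,dt=1+\ln M.$$

By Jensen's inequality, the second and third terms are at most $1$ and $\log(1+\ln M)$, respectively. ∎
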